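# Amplitude equation and exact jump line for discontinuous bifurcations in collisionless dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a flat stationary state, we prove that the unstable mode of a two-dimensional shear flow, or of an attractive or repulsive Vlasov system, obeys one second-order amplitude equation with half-integer powers. The peak amplitude is therefore discontinuous at the codimension-two point. On the steady side it jumps across a line of exponent 3/2, whose leading coefficient we obtain exactly. For shear flows and attractive systems, the amplitude stays small for all time before this line.

## I. Introduction

Plasmas, stellar systems and two-dimensional ideal fluids are all described by a density transported by a Hamiltonian flow of its own making. Their weak instabilities are usually stopped by resonant particles, at an amplitude of the order of the squared growth rate. This is the trapping scaling of the Single Wave Model [1,2].

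Resonance weakens when the stationary profile is flat, and the transition can then become discontinuous [2]. Yamaguchi and Barré related this to a codimension-two point where two eigenvalues collide at the origin [3]. For attractive systems, an approximate self-consistent equation led them to a jump line of exponent 3/2 on the steady side of that point. Their later simulations [4] found the same exponent for a shear flow. For a repulsive system they saw a small discontinuity, but could not resolve the jump line. Subsequent discussion has been numerical [5], and the recent rigorous theory of small inhomogeneous states assumes a profile that is not flat [6].

Three questions remain. (i) Does the discontinuity follow from the equations of motion? (ii) Where exactly is the jump line? (iii) Does this line exist for plasmas?

We answer them with one theorem. The amplitude $A$ of the unstable mode moves like a particle of zero energy in a potential with terms $A^2$, $A^{5/2}$ and $A^{7/2}$. The jump occurs when the particle clears the maximum of this potential. The theorem covers the flow for which the exponents were measured in [4], the repulsive model of [4], and the Vlasov–Poisson equation.

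Several ingredients are classical. The adiabatic response of trapped particles goes back to Dewar [7]; see also [8]. Here its validity is proved for the self-consistent dynamics. Our averaging argument follows Kasuga [9]. Energy control of a reduction at a Jordan block is known for solitary waves [10], and our repulsive estimate adapts the definitizing polynomials of Krein space theory [11]. The all-time bound is a rearrangement argument in the spirit of [12].

Section II states the theorem. Sections III and IV apply it to the Euler fluid and to the repulsive case, and Sec. V concludes. The proof is in Appendices A–D.

## II. Common setting

### A. Model

For $x\in\mathbb R/2\pi\mathbb Z$, consider

$$\partial_tf+\{f,H\}=0,\qquad \{f,H\}=\partial_xf\,\partial_yH-\partial_yf\,\partial_xH,\qquad H=H_0(y)+\Phi .$$

The stationary state is $F=G(H_0)$, with $G$ and $H_0$ smooth. We study smooth solutions invariant under $(x,y)\to(-x,-y)$. An integral without a measure is over phase space. The potential belongs to a Hilbert space $\mathcal H$ and is determined by

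$$(\Phi,\xi)=\int(f-F)\,\xi\qquad\text{for all }\xi\in\mathcal H.\tag{1}$$

There are two cases.

**(E) Euler.** The variable $y$ has period $2\pi L_y$, $f$ is the vorticity and $H$ is the stream function. The space $\mathcal H$ consists of the symmetric functions of zero mean, with $\|\xi\|^2=\int|\nabla\xi|^2$.

**(V) Vlasov.** Here $y\in\mathbb R$ and $H_0=y^2/2$. The pair potential is $-\sum_{m\ge1}K_m\cos mx$, where the $K_m$ have one sign and $|K_m|\le Cm^{-2}$. We let $f$ be the distribution function if $K_m\le0$ (repulsive case), and its opposite if $K_m\ge0$ (attractive case). The space $\mathcal H$ consists of the sums $\sum\xi_m\cos mx$ over $K_m\neq0$, with $\|\xi\|^2=\sum\xi_m^2/|K_m|$.

We take a smooth family of such systems near a parameter value called the *flat point*, under three assumptions.

**(A1)** $H_0$ is even, and $u=H_0'$ has exactly $n$ zeros $y_j$, all simple. In (V), $n=1$. In (E), $n=2$ and $H_0(y+\pi L_y)=-H_0(y)$. Put

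$$h_0=\min H_0,\qquad s=|u'(y_j)|,\qquad \beta=G'(h_0),\qquad\gamma=G''(h_0).$$

At the flat point, $\beta=0$ and $\gamma>0$. The steady side is $\beta>0$.

**(A2)** In the Euler and attractive cases, $G'>0$ in the interior of the range of $H_0$ at the flat point, and we put $h_*=\infty$. In the repulsive case, $G'$ has exactly one positive zero $h_*$ at the flat point. It is simple, and we continue it to nearby parameters. In (V), for large $h$ and uniformly in the parameters, $G'\ne0$, $|G''|+|G'''|\le C|G'|$, and $G,G'$ decay faster than any power.

**(A3)** At the flat point, the form $\mathcal Q(\xi,\xi)=\|\xi\|^2-\int G'(H_0)\xi^2$ is nonnegative on $\mathcal H$. Its kernel is spanned by $\varphi=\phi(y)\cos x$, with $\phi(y_j)=1$.

### B. Linear analysis

Near the flat point, let $\varphi=\phi(y)\cos x$ minimize $\mathcal Q(\xi,\xi)/\|\xi\|^2$, with $\phi(y_j)=1$. The control parameter $\mu$ and the order parameter $A$ are defined by

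$$\mu=-\mathcal Q(\varphi,\varphi),\qquad \Phi=A\varphi+\Phi^\perp,\qquad(\Phi^\perp,\varphi)=0 .$$

Since $\mathcal Q$ is a compact perturbation of the scalar product, it is uniformly coercive on $\varphi^\perp$.

Two more quantities are defined at the flat point. In (E), let $\phi_1$ be the odd solution of $-\phi_1''+\phi_1-G'\phi_1=G'\phi/u$. In (V), let $\phi_1=0$. The mass of the mode is

$$b=\pi\int G'(H_0)\,\frac{\phi(\phi+u\phi_1)}{u^2}\,dy .$$

It is positive. In (E), the term containing $\phi_1$ equals $\mathcal Q(\phi_1\sin x,\phi_1\sin x)\ge0$. In the repulsive case, $G'(H_0)(y^{-2}-1/2h_*)\ge0$, and $\int G'dy>0$ by (A3).

Appendix B shows that the growth rate is $\lambda\sim\sqrt{\mu/b}$ when $\beta=O(\mu^{2/3})$.

### C. Nonlinear dynamics

Let $I(h)=\frac1{2\pi}\int_0^{2\pi}\sqrt{2(h-\cos x)_+}\,dx$ and $\tilde I(h)=I(-h)$. Define

$$c_1=\pi\int_{-1}^1I\tilde I(I+\tilde I)\,dh,\qquad c_2=\frac\pi4\int_{-1}^1I\tilde I(I+\tilde I)(I^2+\tilde I^2-3I\tilde I)\,dh .$$

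Both are positive (Appendix A). The amplitude equation is

$$b\ddot A=-U'(A),\qquad U(A)=-\frac\mu2A^2+\frac n{\sqrt s}\left(c_1\beta|A|^{5/2}-c_2\gamma|A|^{7/2}\right).\tag{2}$$

For $\beta>0$, the ratio $U/A^2$ is largest at $A=c_1\beta/(3c_2\gamma)$. Its maximum is $(\mu_J-\mu)/2$, where

$$\boxed{\ \mu_J=c_J\,\frac{n\,\beta^{3/2}}{\sqrt{s\gamma}},\qquad c_J=\frac{4\,c_1^{3/2}}{3\sqrt{3c_2}}\ }\tag{3}$$

We set $\mu_J=0$ for $\beta\le0$. For $0<\mu<\mu_J$, let $A_+=O(\beta)$ be the first positive zero of $U$. Let $\bar A(t)$ be the solution of (2) with $\bar A(0)=A_+$ and zero velocity.

The initial condition is $f=F+\epsilon S(y)\cos x$, where $S$ is smooth and even, and $\sum_jS(y_j)\ne0$. In (V), we also require $|S|+|S'/y|\le C|G'(H_0)|$ for large $|y|$.

**Theorem.** *Assume (A1)–(A3). Fix $\theta,\eta\in(0,1)$ and $\Lambda,T>0$. There are a constant $A_*>0$ and a neighborhood of the flat point with the following property. For each parameter value in this neighborhood with $\mu>0$, and all sufficiently small $\epsilon>0$:*

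*(a) If $\mu\ge(1+\theta)\mu_J$ and $|\beta|\le\Lambda\mu^{2/3}$, then $|A(t)|$ reaches $A_*$. From the end of the linear transient until then, it is within a factor two of an increasing function.*

*(b) If $\mu\le(1-\theta)\mu_J$ and $\beta\le\Lambda\mu^{2/3}$, there is a time $t_1>0$ such that*

$$\big||A(t)|-\bar A(t-t_1)\big|\le\eta\beta\qquad\text{for }0\le t\le t_1+T\mu^{-1/2}.$$

*(c) In the Euler and attractive cases, if $\mu\le(1-\theta)\mu_J$, then $|A(t)|\le A_++\eta\beta$ for all $t\ge0$.*

The constant $A_*$ is independent of $\mu$, $\beta$ and $\epsilon$. At $\beta=0$, part (a) thus gives a peak that stays above $A_*$ as $\mu\downarrow0$: the bifurcation is discontinuous. For small $\beta>0$, the first peak passes from $O(\beta)$ to order one at $\mu\sim\mu_J$.

A hand quadrature from tables of elliptic integrals gives $c_1\approx1.37$, $c_2\approx0.025$ and $c_J\approx7.7$. The proof uses only the signs. As a check, $5c_1/2\pi\approx1.09$ is Dewar's adiabatic coefficient [7]. The approximate theory of [3] places the jump at the end of a stationary branch, which corresponds to $c_J\approx8.8$ with the constants quoted there.

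On the jump line, $\lambda\sim\sqrt{\mu_J/b}\propto\beta^{3/4}$. The exponent 3/2 therefore refers to the control parameter. In terms of the growth rate, used in Fig. 1 of [4], the exponent is 3/4.

## III. Euler fluid

### A. Model

We take the flow of [4] with $a_2=0$:

$$H_0=\cos\vartheta-a_3\cos3\vartheta,\qquad\vartheta=y/L_y .$$

The perturbation used there corresponds to $S=1$. Both $H_0$ and the vorticity are polynomials in $\cos\vartheta$. For $0\le a_3<1/9$, $G$ is smooth and

$$V:=L_y^2\,G'(H_0)=\frac{1-27a_3(4\cos^2\vartheta-1)}{1-3a_3(4\cos^2\vartheta-1)} .$$

At $a_3=1/81$ this is $9\sin^2\vartheta/(6+\sin^2\vartheta)$. Hence (A1) and (A2) hold, with

$$s=\frac8{9L_y^2},\qquad\gamma=\frac{27}{8L_y^2},\qquad\beta\sim\frac{729}{8L_y^2}\Big(\frac1{81}-a_3\Big).$$

### B. Linear analysis

Let $-(L_y^c)^2<0$ be the lowest periodic eigenvalue of $-\partial_\vartheta^2-V$. Its eigenfunction is positive, even and $\pi$-periodic. On the Fourier mode $k$ in $x$, $\mathcal Q$ is proportional to the form of $-\partial_\vartheta^2-V+k^2L_y^2$. Thus (A3) holds for the modes $k\ge1$ when $L_y=L_y^c$.

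For $k=0$, split an even function of zero mean into its $\pi$-periodic and $\pi$-antiperiodic parts. The form is positive on the first part because $V\le9/7<4$. The second part $\xi$ vanishes at $\pi/2$, so

$$\int_0^{\pi/2}V\xi^2d\vartheta\le\int_0^{\pi/2}\tfrac32\vartheta^2\big(\tfrac\pi2-\vartheta\big)d\vartheta\int_0^{\pi/2}\xi'^2d\vartheta=\frac{\pi^4}{128}\int_0^{\pi/2}\xi'^2d\vartheta .$$

Since $\pi^4<128$, (A3) follows.

### C. Jump line

Pairing $\varphi$ with the above eigenfunction gives $\mu\sim2\pi(L_y^c-L_y)\int_0^{2\pi}\phi^2d\vartheta$. All parts of the theorem apply, and the jump is at

$$L_y^c-L_y^J\sim\frac{c_J\,(729/8)^{3/2}}{\sqrt3\,\pi L_y^c\int_0^{2\pi}\phi^2d\vartheta}\Big(\frac1{81}-a_3\Big)^{3/2}.$$

## IV. Repulsive case

### A. Model

Write the stationary distribution as $F_0(y)/2\pi$. Then $\beta=F_0''(0)/2\pi$ and $\gamma=F_0^{(4)}(0)/6\pi$. Assumptions (A1) and (A2) describe a symmetric two-stream profile with a flat bottom.

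The example of [4] consists of two unit Gaussians centered at $\pm2$ and a central Gaussian of width $\sigma<1$. At its flat point,

$$e^hG'(h)\ \propto\ \sum_{k\ge0}\frac{3-2k}{(2k+1)!}(8h)^k-3e^{-(\sigma^{-2}-1)h}.$$

The right side is strictly concave for $h\ge0$, vanishes at $0$ with positive slope, and tends to $-\infty$. It therefore has exactly one positive zero, which is simple. The Gaussian tails satisfy the remaining conditions, with $S\propto F_0$.

### B. Linear analysis

The form $\mathcal Q$ is diagonal in $m$, and

$$\phi=1,\qquad\mu=\frac1{|K_c|}-\frac1{|K_1|},\qquad\frac1{|K_c|}=\frac12\int\frac{F_0'(y)}y\,dy .$$

Assumption (A3) holds at $K_1=K_c$ if this integral is positive and $|K_m|<|K_c|$ for $m\ge2$. This is so in [4], where $K_c\simeq-12.51$ and $K_2=-1$. The second condition is automatic for Vlasov–Poisson, where $K_m=K_1/m^2$.

### C. Jump line

Parts (a) and (b) of the theorem give the line left open in [4]:

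$$\frac1{|K_c|}-\frac1{|K_J|}\sim\frac{\sqrt3\,c_J}{2\pi}\,\frac{|F_0''(0)|^{3/2}}{|F_0^{(4)}(0)|^{1/2}} .$$

In the range of part (b), the first peak of the magnetization is asymptotic to $A_+/|K_1|$. The same formulas hold for attractive systems with a flat top.

## V. Summary and conclusions

Shear flows and Vlasov systems of either sign share the amplitude equation (2). The model enters only through $b$, $\mu$ and local data at the resonance, while $c_1$ and $c_2$ are universal. This proves the discontinuity of the peak amplitude and the exponent 3/2, and determines the coefficient of the jump line.

Some parts of the diagram of [3,4] are not covered. On the oscillatory side $\beta<0$, we prove growth to order one for $\mu\gtrsim|\beta|^{3/2}$, but we do not treat the two-cluster regime. We also leave aside the flows with $a_2\ne0$, whose two critical layers are not flat simultaneously. For repulsive systems we control the first pulse, not all later times. The state reached after the jump lies outside a local theory.

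## Appendix A: Pendulum integrals

For $e=q^2/2+\alpha\cos x$ with $\alpha>0$, let $4\pi I(h,\alpha)$ be the area of $\{e<h\}$. Thus $I(h,1)=I(h)$. For $h\ge-\alpha$,

$$|I^2/2-h|\le\alpha,\qquad\partial_\alpha I=-\langle\cos x\rangle\,\partial_hI,\tag{4}$$

where $\langle\cdot\rangle$ is the orbit average. Both $I-\sqrt{2h}$ and $\partial_\alpha I$ are $O(h^{-3/2})$ at infinity. With $g(E)=\beta E+\gamma E^2/2$, define the absolutely convergent integral

$$\mathcal V(\alpha)=4\pi\int_{-\alpha}^\infty dh\int_{I^2/2}^hg'(E)\big(\sqrt{2E_+}-I\big)\,dE .\tag{5}$$

**Lemma 1.** *We have $\mathcal V=c_1\beta\alpha^{5/2}-c_2\gamma\alpha^{7/2}$ with $c_1,c_2>0$, and*

$$\mathcal V'(\alpha)=-\lim_{R\to\infty}\int_{e<R\alpha}\big[g(I(e,\alpha)^2/2)-g(e)\big]\cos x\,dx\,dq .\tag{6}$$

*Proof.* Differentiating (5) gives $4\pi\int[g(I^2/2)-g(h)]\partial_\alpha I\,dh$, which is (6) by (4).

Put $\mathcal K(I)=\beta I^3/6+\gamma I^5/40$. The inner integral in (5) equals

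$$\mathcal K(I)-g(h)I+g(h)\sqrt{2h_+}-\mathcal K(\sqrt{2h_+}).$$

Integrate each term up to $h=R$. For large $R$, each integral is a constant, its finite part, plus a series in half-odd powers of $R$. The last three terms have zero finite part; for $g(h)I$, integrate in $h$ before $x$. By scaling,

$$\mathcal V=4\pi\big(\beta T_3\alpha^{5/2}/6+\gamma T_5\alpha^{7/2}/40\big),$$

where $T_k$ is the finite part of $\int_{-1}^RI(h)^kdh$.

The function $\frac1{2\pi}\int\sqrt{2(h-\cos x)}\,dx$ is analytic for ${\rm Im}\,h>0$, with boundary value $I+i\tilde I$. For odd $k$, the integral of its $k$th power over a large semicircle contains only half-odd powers of the radius. Taking real parts in Cauchy's theorem gives

$$T_3=3\int_{-1}^1I\tilde I^2dh,\qquad T_5=\int_{-1}^1(10I^3\tilde I^2-5I\tilde I^4)\,dh .$$

Symmetrizing in $h$ yields $c_1$ and $c_2$. Clearly $c_1>0$.

For $c_2$, put $m=(1+h)/2$ and $z=m(1-m)$. Then $I=m\Sigma(m)$ and $\tilde I=(1-m)\Sigma(1-m)$, where

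$$\Sigma(m)=\frac4\pi\int_0^{\pi/2}\frac{\cos^2t\,dt}{\sqrt{1-m\sin^2t}}$$

is increasing and log-convex. Monotonicity gives $I/\tilde I+\tilde I/I\ge1/z-2$. The integrand of $c_2$ is therefore at least $\Omega\,z(1-5z)$, with

$$\Omega=\Sigma(m)^2\Sigma(1-m)^2(I+\tilde I).$$

By convexity and symmetry, $\Omega$ is strictly decreasing in $z$. Since $\int_0^1z(1-5z)\,dm=0$,

$$\int_0^1\Omega\,z(1-5z)\,dm=\int_0^1\big(\Omega-\Omega|_{z=1/5}\big)z(1-5z)\,dm>0.\qquad\square$$

## Appendix B: The unstable mode

In Appendices B and C, $\delta=\mu^{1/3}$ and $|\beta|\le\Lambda\delta^2$. Let $\Theta(h)=1-h/h_*$. Let $\varpi(y)=|G'(H_0)|$ for large $|y|$ in (V), and $\varpi=1$ otherwise. Small positive constants are denoted by $c_0$.

On the first Fourier mode, the linearized equation is $\partial_t\hat f=-iu\hat f+iuG'\hat\Phi$.

**Lemma 2.** *Near the flat point, this equation has exactly one eigenvalue with ${\rm Re}\,\lambda\ge\frac12\sqrt{\mu/b}$. It is real and simple, $\lambda\sim\sqrt{\mu/b}$, and its potential is $\hat\Phi=\phi+O(\lambda)$. The seed $S$ has a nonzero component on it.*

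*Proof.* Put $c=i\lambda$, so that $\hat f=uG'\hat\Phi/(u-c)$. Let $\mathcal Q_1$ be the bilinear form induced by $\mathcal Q$ on profiles in $y$. Even profiles multiply $\cos x$ and odd ones multiply $\sin x$. In (V) the profiles are constants. The induced norm controls the supremum. The eigenvalue problem is

$$\mathcal Q_1(\hat\Phi,\xi)=\pi c\int\frac{G'\hat\Phi\,\xi}{u-c}\,dy\qquad\text{for all }\xi .\tag{7}$$

Take $\xi=\overline{\hat\Phi}$. The imaginary part gives $\int G'u|\hat\Phi|^2|u-c|^{-2}dy=0$. Then (1) gives $\pi\int G'u^2|\hat\Phi|^2|u-c|^{-2}dy=\|\hat\Phi\|^2>0$. Using both identities in the real part, we obtain

$$\mathcal Q_1(\hat\Phi,\overline{\hat\Phi})+\pi\int\Theta G'\,|\hat\Phi|^2\frac{|c|^2}{|u-c|^2}\,dy\le0 .\tag{8}$$

Normalize $\|\hat\Phi\|=1$. The product $\Theta G'$ can be negative only where $|u|\le C\delta$, and it is $O(\delta^2)$ there. Since ${\rm Im}\,c\ge c_0\delta^{3/2}$, this negative contribution is $O(\delta^{1/2}\min(|c|^2,1))$.

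Coercivity now shows that the component $\psi$ of $\hat\Phi$ orthogonal to $\phi$ tends to zero. The positive part of the integral in (8) is then at least $c_0\min(|c|^2,1)$. Hence $|c|^2\le C\mu$.

We may thus restrict $\lambda/\sqrt\mu$ to a compact subset of the right half-plane. There $G'/(u-c)$ converges uniformly in $L^1$ to the flat-point value of $G'/u$. Write $\hat\Phi=\phi+\psi$. Solving (7) on $\phi^\perp$ gives $\psi=c(\phi_1+o(1))$, analytic in $c$. By parity, the remaining equation is

$$-\mu=\pi c^2\Big[\int\frac{G'\phi^2}{u^2-c^2}\,dy+\int\frac{G'\phi\,(\phi_1+o(1))}{u-c}\,dy\Big]=c^2\big(b+o(1)\big).$$

Here we used $\beta/|c|\to0$. Hurwitz's theorem gives one simple root, and conjugation symmetry makes $\lambda$ real.

The adjoint eigenfunction is $\hat\Phi/(u-i\lambda)$. Its pairing with $S$ tends to $i\pi s^{-1}\sum_jS(y_j)\ne0$. $\square$

We use a standard semigroup result [13]. Suppose the generator of a bounded group is perturbed by a compact operator, and let $\omega>0$. Then the spectrum in ${\rm Re}\,\lambda\ge\omega$ consists of finitely many eigenvalues of finite multiplicity, and the complementary evolution is $O(e^{\omega t})$.

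This applies to continuous profiles with norm $\sup|\hat f|/(\varpi(1+u^2))$, the ratio vanishing at infinity in (V). The linear solution, multiplied by $e^{-\lambda t}$, therefore converges to a nonzero multiple of the eigenmode. On a fixed time interval, Gronwall's inequality along characteristics shows that $(f-F)/\epsilon$ converges to the linear solution in the same norm.

## Appendix C: Derivation of the amplitude equation

Extend $G$ smoothly beyond the range of $H_0$, with bounded derivatives, and as an odd function in (E). In (E), the symmetry $(x,y,f,H)\to(x+\pi,\pi L_y-y,-f,-H)$ exchanges the two layers. We therefore write local estimates only near the minimum $y_0$ of $H_0$.

For a small fixed $\nu>0$, define a smoothed amplitude by

$$a=\int(f-F)Z,\qquad Z=\frac{(\phi+u\phi_1)\cos x}{b_\nu(u^2+\nu^2)},\qquad\int G'(H_0)\varphi Z=1 .$$

The last condition fixes $b_\nu=b+O(\nu)+o(1)$. While $a>0$, put

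$$\ell^2=\delta^2+a,\qquad X=\ell^{3/2}a,\qquad\rho^2=u^2+\ell^2,\qquad d\tau=\ell^{3/2}dt .$$

The main unknown is $w=f-G(H)$. With $D_t$ the derivative along trajectories and $\xi$ independent of time, it satisfies

$$D_tw=-G'(H)\,\partial_t\Phi,\qquad\frac d{dt}\int f\xi=\int w\{\xi,H\}.\tag{9}$$

We measure it by

$$N^2=\int Ww^2,\qquad W=\Big[\frac{G'(H)}{\Theta(H)}+C_1\ell^2\zeta(H)\Big]^{-1}.$$

Here $C_1$ is large, and $\zeta\geq0$ is a fixed smooth cutoff equal to one near the values $H_0(y_j)$.

By Appendix B, we can restart the clock at a time independent of $\epsilon$, when the perturbation is relatively as close as we wish to the eigenmode. After translating $x$ by $\pi$ if necessary, $a>0$. For the eigenmode, the linear part of $w$ is $i\lambda G'\hat\Phi/(u-i\lambda)$. Hence, at the new time zero,

$$a=O(\epsilon),\quad|w|\le Ca\min(\rho^2,1),\quad N\le CX,\quad\dot a=(1+o(1))\sqrt{\mu/b}\;a .\tag{10}$$

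**Proposition.** *Fix $\Lambda,B,\eta_0>0$. There are $\nu,\ell_*>0$ such that the following holds near the flat point, for sufficiently small $\epsilon$. Suppose that on an interval starting at zero we have $a>0$, $\ell\le\ell_*$, and*

$$|\dot a|\le BX,\qquad a(t')\le Be^{-(\tau(t)-\tau(t'))/B}a(t)\quad(t'\le t).\tag{11}$$

*Then there is a $C^1$ function $P$ on this interval with*

$$|A-a|\le\eta_0a,\qquad|b\dot a-P|\le\eta_0X,\qquad|\dot P+U'(a)|\le\eta_0\ell^{3/2}X .\tag{12}$$

Below, $C$ may depend on $\Lambda$ and $B$, but not on $\nu$. Other dependences are shown by subscripts. The symbol $o(1)$ refers to the limit, at fixed $\nu$, in which $\ell_*\to0$ and the parameters tend to the flat point, with $\epsilon$ small enough for each parameter value.

Put $\chi=\Phi-a\varphi$. We assume provisionally that

$$\|\chi\|_{C^1}+\|\partial_t\Phi\|_\infty\le\ell a .\tag{13}$$

Step 3 improves this bound, so it persists by continuity. The same elliptic estimates give it at time zero from (10).

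By (11),

$$\int_0^t|\dot a|\,dt'\le Ca,\qquad\int_0^t\ell a\,dt'\le C\ell^{-1/2}a .\tag{14}$$

By (A1), (A2) and (13), $W\asymp\rho^{-2}$ on bounded sets and $W^{-1}\le C\rho^2\varpi$ everywhere. Consequently,

$$\Big|\int w\xi\Big|\le CN\Big(\int\rho^2\varpi\,\xi^2\Big)^{1/2}.\tag{15}$$

### 1. The field

Equation (1) reads

$$\mathcal Q(\Phi,\xi)=\int(w+\mathcal R)\xi,\qquad\mathcal R=G(H)-G(H_0)-G'(H_0)\Phi=O(\varpi\Phi^2).\tag{16}$$

Coercivity, (9) and the definition of $a$ give, respectively,

$$\|\Phi^\perp\|\le C(N+a^2),\qquad\|\partial_t\Phi\|\le CN,\qquad|A-a|\le C_\nu(N+a^2).\tag{17}$$

Taking $\xi=\varphi$ in (16) and using $\int\cos^3x\,dx=0$, we also find

$$\int w\varphi=-\mu A+O(aN+a^3).\tag{18}$$

### 2. A pointwise bound near the layer

Let $e=H_0+a\varphi-h_0$. Along a trajectory, $D_te=\dot a\varphi+\{e,\chi\}$. Since $u^2\le C(|e|+a)$,

$$|D_te|\le C|\dot a|+C\ell a\sqrt{|e|+a}.$$

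Consider a trajectory that lies near $y_0$ at time $t$, with $|u|\le\ell^{1/2}$. By (14), the quantity $M=\sup_{t'\le t}|e(t')-e(t)|$ satisfies

$$M\le Ca+C\ell^{-1/2}a\sqrt{M+\rho^2}.$$

Thus $M\le Ca$. Along the trajectory, $w(t)=w(0)+G(H(0))-G(H(t))$, and $|G'|\le C\rho^2$ between these two values of $H$. Therefore

$$\sup_{t'\le t}|e(t')-e(t)|\le Ca,\qquad|w|\le C\rho^2a\qquad(|u|\le\ell^{1/2}).\tag{19}$$

### 3. The energy estimate

Define

$$\mathcal J=\tfrac12\|\Phi\|^2-\int\!\!\int_0^\Phi[G(H_0+h)-G(H_0)]\,dh .$$

By (1), $\dot{\mathcal J}=\int w\,\partial_t\Phi$. The Taylor expansion of $\mathcal J$ has no $A^3$ term. For $\Phi$ small in $H^1$, it gives

$$c_0\|\Phi^\perp\|^2-CA^4\le\mathcal J+\tfrac\mu2A^2\le C\|\Phi^\perp\|^2+CA^4 .\tag{20}$$

The repulsive case requires one more quantity. Put

$$j_m=\int fy\sin mx=\int wy\sin mx,\qquad\Psi=\sum|K_m|j_m\sin mx,\qquad\mathcal M=\sum|K_m|j_m^2 .$$

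Then $0\le\mathcal M\le CN^2$. Equation (9) gives $\partial_t\Phi=-\partial_x\Psi$, and

$$\tfrac12\dot{\mathcal M}=\int w\{y\Psi,H\}=-\int y^2w\,\partial_t\Phi+O(aN^2)=-2\int Hw\,\partial_t\Phi+O(aN^2).$$

Set $\mathcal E=N^2/2+\mathcal J+\mathcal M/(4h_*)$, omitting the last term when $h_*=\infty$. Then $N^2\le2\mathcal E+CX^2$ and $\mathcal E(0)\le CX(0)^2$. Moreover,

$$\dot{\mathcal E}=\int\big[\Theta(H)-WG'(H)\big]w\,\partial_t\Phi+\tfrac12\int w^2D_tW+O(aN^2).$$

Let $v=|\partial_t\Phi|+|\dot a|$. We have

$$|\Theta-WG'|\le C\ell^2/\rho^2,\qquad|D_tW|\le CW(1+\rho^{-2})v .$$

In the second integral, the region $|u|>\ell^{1/2}$ contributes $O(aN^2)$ by (13). In its complement, $W|w|\le Ca\le C\ell^2$ by (19). Hence

$$|\dot{\mathcal E}|\le C\int\frac{\ell^2}{\rho^2}|w|v+CaN^2 .$$

The trace inequality and (17) give $\sup_y\|v\|_{L^2_x}\le C(N+X)$. Use (19) for $|u|\le R\ell$ and (15) elsewhere:

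$$\frac{d\mathcal E}{d\tau}\le C(N+X)(RX+R^{-1/2}N)+C\ell^{1/2}N^2 .$$

For a large fixed $R$ and small $\ell_*$, the right side is at most $\mathcal E/B+CX^2$. By (11), $X(t')^2\le Ce^{-2(\tau(t)-\tau(t'))/B}X(t)^2$. Gronwall's inequality yields

$$N\le CX .\tag{21}$$

With (17), this proves the first bound in (12).

We can now improve (13). In (V), the bound $|K_m|\le Cm^{-2}$ gives $\|\chi\|_{H^2}+\|\partial_t\Phi\|_{H^1}\le C_\nu X$, which suffices. In (E), (9) and (14) give $\|w\|_\infty\le C\ell^{-1/2}a$. Interpolation with (21) gives $\|w\|_{L^{5/2}}\le C\ell^{11/10}a$. We have

$$-\Delta\chi=w+\mathcal R+G'(H_0)\chi+O(\mu a),\qquad\Delta\partial_t\Phi=\{w,H\},$$

and the last bracket is the divergence of $w$ times a bounded field. Elliptic estimates in $L^{5/2}$ and Sobolev embedding bound the left side of (13) by $C_\nu\ell^{11/10}a=o(\ell a)$.

### 4. The momentum

Put $\kappa^2=\delta^{5/2}+a$, so that $c_0\ell^{5/4}\le\kappa\le\ell$. Define

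$$P=-\int f\,\Xi,\qquad\Xi=\frac{u\phi\sin x}{u^2+\kappa^2}.$$

In (V), $\int G(H)\Xi=0$ by parity in $x$. In (E), subtracting the even function $G(H_0+A\varphi)$ gives

$$\int G(H)\Xi=\int G'(H_0)\,\Xi\,\Phi^\perp+O(a\kappa^{-1/2}X).$$

The function $G'(H_0)\Xi$ converges in $L^2$ to the flat-point value of $G'\phi\sin x/u$. By the definition of $\phi_1$ and (16), the right side is

$$\mathcal Q(\phi_1\sin x,\Phi^\perp)+o(X)=\int w\phi_1\sin x+o(X).$$

On the other hand, $\dot a=\int wu\,\partial_xZ+O_\nu(aN)$. In both cases, therefore,

$$b_\nu\dot a-P=\int w\sin x\left[\frac{u\phi\,(\nu^2-\kappa^2)}{(u^2+\kappa^2)(u^2+\nu^2)}+\frac{\nu^2\phi_1}{u^2+\nu^2}\right]+o(X).$$

By (15), the integral is at most $C(\nu+\ell^2/\kappa)^{1/2}N$. Hence

$$|b\dot a-P|\le\big(C\sqrt\nu+o(1)\big)X .\tag{22}$$

### 5. The force

We have $\dot P=-\int w\{\Xi,H\}-\int f\,\partial_t\Xi$, with

$$|\partial_t\Xi|\le C\ell^{3/2}\kappa^2|u|/(u^2+\kappa^2)^2.$$

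In the last integral, parity lets us replace $f$ by $f-G(H_0+A\varphi)=w+O(\rho^2\varpi|\Phi^\perp|)$. That integral is thus bounded by $C\ell^{3/2}(\ell^2/\kappa)^{1/2}X=o(\ell^{3/2}X)$. By (18),

$$\dot P=\mu a-\int wY+o(\ell^{3/2}X),\qquad Y=\{\Xi,H\}-\varphi,\qquad|Y|\le\frac{C\kappa^2}{u^2+\kappa^2}.$$

Estimate (15) gives $|\int wY|\le C(\kappa/\ell)^{1/2}\ell^{3/2}X$. In particular,

$$|\dot P|\le C\ell^{3/2}X .\tag{23}$$

Fix a small $\eta_1>0$. If $a\le\eta_1\ell^2$, both $\int wY$ and $U'(a)+\mu a$ are bounded by $(C\eta_1^{1/4}+o(1))\ell^{3/2}X$. The last bound in (12) follows in this case.

Now suppose $a\ge\eta_1\ell^2$, so that $\kappa^2\sim a$. By (15), the exterior of the regions $\{e<Ra\}$, one for each layer, contributes at most $C_{\eta_1}R^{-1/4}\ell^{3/2}X$ to $\int wY$. Fix $R$ large.

Inside such a region, use $p=\sqrt{s/a}\,(y-y_0)$. Then $e/a=p^2/2+\cos x+o(1)$. Step 6 shows that

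$$\frac1{\ell^2a}\int_{e<Ra}\Big|w-g\big(I(e,a)^2/2\big)+g(e)\Big|\,dx\,dp\tag{24}$$

is as small as we wish when $\nu$, and then $\ell_*$, are small.

In these variables, $\varphi\to\cos x$. Also, $\{\Xi,H\}$ converges uniformly to the bracket of a smooth function with $p^2/2+\cos x$. Such a bracket integrates to zero against any function of the pendulum energy, over a sublevel set of that energy.

By (6), each layer thus contributes $\mathcal V'(a)/\sqrt s$ to $\int wY$, up to an arbitrarily small multiple of $\ell^{3/2}X$. Since $U'=-\mu a+n\mathcal V'/\sqrt s$, this gives the last bound in (12).

### 6. Adiabatic invariance

Fix $t$ as in (24); here $a$ and $\ell$ denote their values at time $t$. Fix a small $\eta_2>0$. For small $\epsilon$, there is an earlier time $t_2$ with $a(t_2)=\eta_2a$.

By (19), the trajectories ending in $\{e<Ra\}$ remain in a fixed bounded set of $(x,p)$. Applying (4) and (19) at time $t_2$ gives, along each of them,

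$$\big|I(e(t_2),a(t_2))^2/2-e(0)\big|\le C\eta_2a .\tag{25}$$

In the rest of this step, constants may depend on $\eta_1,\eta_2,R$. On $[t_2,t]$, use the fast time $\sqrt{sa}\;t'$ and put $\alpha=a(t')/a$. By (11), this interval has length $O(\ell^{-1/2})$, and $\alpha$ stays in a compact subset of $(0,\infty)$.

By (13), the vector field is that of $p^2/2+\alpha\cos x$, up to $O(\ell)$. Let a prime denote the fast derivative. By (22) and (23),

$$\alpha'=\ell^{1/2}\big(\Pi+O(\sqrt\nu)+o(1)\big),\qquad\Pi=O(1),\qquad\Pi'=O(\ell^{1/2}),$$

where $\Pi$ is a constant multiple of $P$.

The action $\mathsf I=I(p^2/2+\alpha\cos x,\alpha)$ is continuous. Its first derivatives have only logarithmic singularities on the separatrix, so they are locally square integrable. The chain rule therefore holds along almost every trajectory. Since the flow preserves area, the total change of $\mathsf I$ is

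$$\ell^{1/2}\int\Pi\,\partial_\alpha\mathsf I\ d(\text{fast time})+O(\sqrt\nu)+o(1)\tag{26}$$

in the $L^1$ norm over trajectories.

By (4), $\partial_\alpha\mathsf I=(\cos x-\langle\cos x\rangle)\partial_hI$ has zero mean on each periodic pendulum orbit. By the mean ergodic theorem, its average over a time $T_0$ of the frozen pendulum flow tends to zero in $L^1_{\rm loc}$ as $T_0\to\infty$. Scaling makes this uniform in $\alpha$.

Fix a large $T_0$ and cut the integral in (26) into blocks of length $T_0$. On each block we may freeze $\Pi$ and $\alpha$, and replace the true flow by the frozen one, with error $o(1)$. To justify this, approximate $\partial_\alpha\mathsf I$ in $L^1_{\rm loc}$ by a Lipschitz function. Area preservation controls the approximation error along both flows, and Gronwall's inequality compares the flows.

There are $O(\ell^{-1/2}/T_0)$ blocks, so (26) is as small as we wish. With (25), $(I(e,a)^2/2-e(0))/a$ is then small in $L^1$. Finally, transport of $f$ and (10) give

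$$w=g(e(0))-g(e)+o(\ell^2a).$$

This proves the claim about (24). Choosing $\eta_1,R,\eta_2,T_0,\nu,\ell_*$ in that order proves the Proposition. $\square$

### 7. Proof of parts (a) and (b)

By (12), the derivative of $P^2/2b+U(a)$ is $O(\eta_0\ell^{3/2}X^2)$. Integrating with (10) and (11) gives

$$\big|\tfrac b2\dot a^2+U(a)\big|\le C\eta_0X^2 .\tag{27}$$

In case (a), $-U(a)\asymp X^2$ for all $a>0$, with constants depending on $\theta$ and $\Lambda$ but not on $B$. Choose $B$ large and then $\eta_0$ small. Equation (27) gives $d\log a/d\tau\asymp1$, which improves (11) to the constant $B/2$.

By continuity, (11) persists until $\ell=\ell_*$, and this happens in finite time. Until then $a$ increases. At that time $A\ge\ell_*^2/2=:A_*$, provided $\delta$ is small.

In case (b), $\beta\asymp A_+\asymp\delta^2$, and the same argument applies until $a=A_+/2$. Measure $a$, $P$ and $t$ in the units $\delta^2$, $\delta^{7/2}$ and $\delta^{-3/2}$. By (27), the point $(a,P)$ is then within $O(\eta_0)$ of the orbit of $\bar A$. By (12), it obeys the first-order system for (2) up to $O(\eta_0)$.

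Gronwall's inequality keeps it near this orbit on any fixed rescaled interval. On such an interval, $\bar A$ is bounded above and below, so (11) again persists if $B$ was chosen large enough. Take the interval to extend until $T$ after the peak, and far enough backward that $\bar A\le\eta\beta/4$ at its start. At all earlier times both $|A|$ and $\bar A$ are below $\eta\beta$. This proves (b). $\square$

## Appendix D: Confinement for all time

We prove (c), so that $\beta>0$ and $G'>0$ on the range of $H_0$. Decreasing $\eta$ if necessary, the value $A_b=A_++\eta\beta$ satisfies $U(A_b)\ge c_0\beta^{7/2}$, uniformly for $0<\mu\le(1-\theta)\mu_J$.

For small $\epsilon$, write $f=G(\mathsf h)$, where the label $\mathsf h$ is transported and initially equals $H_0+O(\epsilon)$. Put

$$\mathcal B=\int\!\!\int_{\mathsf h}^H[G(h)-G(\mathsf h)]\,dh .$$

Then $\dot{\mathcal B}=-\int w\,\partial_t\Phi=-\dot{\mathcal J}$. Thus $\mathcal J+\mathcal B=O(\epsilon^2)$ for all time. We bound $\mathcal B$ from below while $|A|\le A_b$ and $\|\Phi^\perp\|\le\beta$.

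Let $e=H-h_0$, $e_0=\mathsf h-h_0$ and $\mathcal Z(E)=\int(E-e)_+$. Fubini's theorem gives $\mathcal B=\int G'(h_0+E)\,d(E)\,dE$, where

$$d(E)=\int|e-E|\,\mathbf 1_{\{E\text{ between }e_0\text{ and }e\}}=\mathcal Z(E)+\int_{e_0<E}(e-E).$$

For any $E'$,

$$d(E)\ge\mathcal Z(E)-\mathcal Z(E')+(E'-E)\,|\{e_0<E\}| .\tag{28}$$

The area on the right is conserved. Fix a large $R$ and treat the levels as follows.

- For $0<E\le R\beta$, use (28) with $E'$ defined by $I(E',|A|)=\sqrt{2E}$.
- For $E<0$, we have $d=\mathcal Z$, except on an interval of length $O(\epsilon)$. Here we put $E'=-|A|$.
- In (E), treat the levels near and above $\max H_0$ in the same way.
- Discard the other levels, whose contribution is nonnegative.

Now replace $H$ by $H_0+A\varphi$ in $\mathcal Z$. Since $|G'(h_0+E)|\le C(\beta+|E|)$, this changes the lower bound by at most

$$C_R\big(\beta^2\|\Phi^\perp\|+\|\Phi^\perp\|^3\big).$$

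The coercive term in (20) absorbs this error, up to $C_R\beta^4$.

Rescale $y-y_0$ by $\sqrt\beta$, and rescale $E$ and $A$ by $\beta$. Up to $o(\beta^{7/2})$ and a term vanishing with $\epsilon$, each layer contributes

$$\frac{4\pi}{\sqrt s}\int_{-|A|}^{R\beta}g'(E)\int_E^{E'}\big(\sqrt{2E_+}-I(h,|A|)\big)\,dh\,dE .$$

By Fubini's theorem and (5), this tends to $\mathcal V(|A|)/\sqrt s$ as $R\to\infty$. The convergence is uniform for $|A|\le A_b$, in units of $\beta^{7/2}$.

Take $R$ large, then $\beta$ small, then $\epsilon$ small. Combining these bounds with (20) gives

$$c_0\|\Phi^\perp\|^2+U(A)\le o(\beta^{7/2}).$$

Since $U\ge-C\beta^{7/2}$ on $|A|\le A_b$, we get $\|\Phi^\perp\|\le C\beta^{7/4}<\beta$. The same inequality excludes $|A|=A_b$. By continuity, the solution never leaves the region $|A|<A_b$, $\|\Phi^\perp\|<\beta$. $\square$
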